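\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\1}{{\bf 1}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}[1]{V_{L}^{#1}}
\newcommand{\B}{\langle}
\newcommand{\K}{\rangle}
\newcommand{\Pw}{\mathcal{P}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\Large A short proof that $V_{\Z\al}^{+}$ is rational\\
for prime $\B\al,\al\K/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Abe's theorem that the charge conjugation
orbifold $V_{\Z\al}^{+}$ is rational when $\B\al,\al\K/2$ is prime.
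Duality and a congruence reduce the theorem to the vanishing of a single
vector, and this vector vanishes because a derivative has no residue.
\end{abstract}

\section{Introduction}
Let $\V{}$ be the vertex operator algebra of the lattice $L=\Z\al$ with
$\B\al,\al\K=2k>0$, and let $\V{+}$ be the subalgebra fixed by the lift
of the isometry $-1$. Dong and Nagatomo \cite{DN} classified the
irreducible $\V{+}$-modules and showed that Zhu's algebra $A(\V{+})$ is
semisimple. From these two facts Abe \cite{A1} deduced that $\V{+}$ is
rational if $k$ is {\it prime}. In this paper we start from the same two
facts and reach the same theorem by a shorter route. Apart from them we
use only skew-symmetry, contragredient modules and Zhu's correspondence.

Rationality is now known much more generally, by longer arguments. Abe
\cite{A2} treated all $k$ by means of $C_{2}$-cofiniteness and of the
extensions and fusion rules of modules for the free bosonic orbifold
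$M(1)^{+}$. The pair $\V{+},\V{-}$, which is the whole difficulty for
prime $k$, is handled there essentially as in \cite{A1}. Lattices of
higher rank are treated in \cite{DJL}. The theorem is also a special case
of the orbifold theorem of Carnahan and Miyamoto \cite{CM}, and it follows
from McRae's criterion for $C_{2}$-cofinite vertex operator algebras with
semisimple Zhu's algebra \cite{Mc}. Both rest on tensor categories and
genus one correlation functions. (A criterion without
$C_{2}$-cofiniteness is stated in the preprint \cite{DJ}.) We use none of
these results, and we do not treat composite $k$.

The proof in \cite{A1} first decomposes an arbitrary admissible module
into generalized eigenspaces $M^{(\lm)}$ for $L(0)$. It then proves
$L(-1)M^{(0)}=0$ and $L(1)M^{(1)}=0$ by two separate calculations with
the modes of $E=e_{\al}+e_{-\al}$, and finally passes from $L(1)$ to all
lowering operators through quasi-primary vectors. We consider instead
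only modules generated by an irreducible subspace of degree zero. One
application of duality shows that this is enough, and it makes the
eigenspace decomposition, the second calculation and the quasi-primary
vectors unnecessary. For prime $k$, the weights force such a module to be
irreducible unless its generator $u$ has weight zero. In that case the
only obstruction is that $L(-1)u$ might generate a copy of $\V{-}$, in
which it would play the role of the current $\al(-1)\1$. But the field of
$L(-1)u$ is a derivative and has residue zero, whereas the current has
residue $\al(0)$, which does not kill $E$. This remark replaces the first
calculation.

Several ingredients are not new. The congruence in Lemma \ref{weights},
the plan of comparing $L(-1)u$ with $\al(-1)\1$ by means of $E$, and the
last step in the proof of Proposition \ref{irr} come from \cite{A1}.
Duality is used to reverse extensions in \cite{A2}. The criterion in
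Theorem \ref{crit} is part of a theorem of Damiolini, Gibney and Krashen
on mode transition algebras \cite[Theorem 4.0.10]{DGK}. What we add is a
direct proof of this criterion, the residue argument, and the observation
that nothing further is needed.

Section \ref{S2} collects the standard facts that we use. Section
\ref{S3} contains the reduction by duality. In Section \ref{S4.1} we state
the results of \cite{DN}, and in Section \ref{S4.2} we prove the theorem.
We write $\N=\{0,1,2,\ldots\}$.

\section{Preliminaries}\label{S2}
In this section and the next, $(V,Y,\1,\w)$ is any vertex operator
algebra, and $V_{n}$ is its subspace of weight $n$.

\subsection{Modules and Their Contragredients}\label{S2.1}
On a weak $V$-module we write $Y(a,z)=\sum_{n\in\Z}a(n)z^{-n-1}$ and
$L(n)=\w(n+1)$. For homogeneous $a\in V$ we have
\begin{equation}\label{comm}
[L(-1),a(n)]=-n\,a(n-1),\qquad [L(0),a(n)]=(\wt(a)-n-1)\,a(n).
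\end{equation}
An {\it admissible module} is a weak module with a grading
$M=\bigoplus_{n\in\N}M_{n}$ for which $a(n)$ has degree $\wt(a)-n-1$. The
spaces $M_{n}$ may be infinite dimensional. Submodules are understood to
be graded, and $\B U\K$ denotes the submodule generated by a set $U$ of
homogeneous vectors. If $M_{0}=0$, lowering all degrees by one gives
another admissible module; we call this {\it shifting}. The algebra $V$ is
{\it rational} if every admissible module is a sum, and hence a direct
sum, of irreducible submodules.

The {\it contragredient} of an admissible module $M$ is
$M'=\bigoplus_{n\in\N}M_{n}^{*}$, on which $Y(a,z)$ acts as the transpose
of $Y(e^{zL(1)}(-z^{-2})^{L(0)}a,z^{-1})$.

\begin{pro}\label{dual}
{\rm (\cite[Sections 5.2, 5.3]{FHL}, \cite[Section 3]{DLM})}
The space $M'$ is an admissible module. Transposes of homomorphisms are
homomorphisms, and so is the canonical map $M\to M''$. If $M$ is
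irreducible and all $M_{n}$ are finite dimensional, then $M'$ is
irreducible.
\end{pro}

The statement on $M\to M''$ needs no finiteness assumption, since it
amounts to the identity
$e^{z^{-1}L(1)}(-z^{2})^{L(0)}e^{zL(1)}(-z^{-2})^{L(0)}={\rm id}$ on $V$.

For $a\in V$ and a vector $v$ of a weak module, set
$$Q_{a}v=\Res_{z}\,e^{zL(-1)}Y(a,-z)v.$$
The series on the right is the field of $v$ applied to $a$, as defined by
skew-symmetry (cf. \cite[Section 5.6]{FHL}). Its residue is a finite
linear combination of the vectors $L(-1)^{n}a(n)v$, so $Q_{a}$ commutes
with all module homomorphisms.

\begin{lem}\label{res}
On every weak $V$-module, $Q_{a}L(-1)=0$.
\end{lem}
\begin{proof}
By (\ref{comm}), $\frac{d}{dz}\bigl(Y(a,-z)\bigr)=-[L(-1),Y(a,-z)]$. Hence
$$e^{zL(-1)}Y(a,-z)L(-1)v=\frac{d}{dz}\Bigl(e^{zL(-1)}Y(a,-z)v\Bigr),$$
and the derivative of a Laurent series has residue zero.
\end{proof}

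\subsection{Zhu's Algebra $A(V)$}\label{S2.2}
Zhu's algebra $A(V)$ is an associative algebra spanned by classes $[a]$
of vectors $a\in V$. For homogeneous $a$, put $o(a)=a(\wt(a)-1)$.

\begin{thm}\label{zhu}
{\rm (\cite{Z}, \cite[Sections 5--7]{DLM})}
Let $M$ be an admissible module.

{\rm (1)} The space $M_{0}$ is an $A(V)$-module on which $[a]$ acts as
$o(a)$. In particular $[\w]$ acts as $L(0)$.

{\rm (2)} If $U$ is an $A(V)$-submodule of $M_{0}$, then $\B U\K_{0}=U$,
and $\B U\K_{1}$ is spanned by the vectors $a(\wt(a)-2)u$ with $a\in V$
homogeneous and $u\in U$.

{\rm (3)} The map $X\mapsto X_{0}$ is a bijection from the isomorphism
classes of irreducible admissible modules with $X_{0}\neq0$ to those of
irreducible $A(V)$-modules.
\end{thm}

Part (2) is the Poincar\'e--Birkhoff--Witt theorem for the Lie algebra of
modes, read in degrees $0$ and $1$.

\begin{dfn}
A {\rm lowest weight module} is an admissible module $M$ such that
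$M=\B M_{0}\K$ and $M_{0}$ is an irreducible $A(V)$-module.
\end{dfn}

\section{Reduction to Lowest Weight Modules}\label{S3}
This section gives a direct proof of the following criterion (cf.
\cite{DGK}).

\begin{thm}\label{crit}
Suppose that $A(V)$ is semisimple, and that every lowest weight module is
irreducible and has finite dimensional homogeneous subspaces. Then $V$ is
rational.
\end{thm}
\begin{proof}
By Theorem \ref{zhu} (3) there are only finitely many irreducible modules
$X^{1},\ldots,X^{s}$ with $X^{i}_{0}\neq0$. Call an admissible module
{\it pure} if it is isomorphic, with its grading, to
$\bigoplus_{i=1}^{s}X^{i}\otimes T_{i}$ for some vector spaces $T_{i}$
placed in degree zero. A pure module is completely reducible and is
generated in degree zero, and its submodules are pure. Since the sum is
finite and $\dim X^{i}_{n}<\infty$, its contragredient is
$\bigoplus_{i=1}^{s}(X^{i})'\otimes T_{i}^{*}$, which is pure by
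Proposition \ref{dual}.

Let $M$ be an admissible module. Then $M_{0}$ is a sum of irreducible
$A(V)$-modules. Each of them generates a lowest weight module, which is
irreducible by hypothesis. Thus $\B M_{0}\K$ is pure. For the same reason
the submodule $N=\B M_{0}^{*}\K$ of $M'$ is pure, and so $N'$ is pure.
Consider the evaluation homomorphism
$$\rho:M\to M''\to N',$$
and let $K$ be its kernel. The image of $\rho$ is pure, hence generated
by $\rho(M_{0})$. Moreover $\rho$ is injective on $M_{0}$, because
$N_{0}=M_{0}^{*}$. Therefore
\begin{equation}\label{split}
M=\B M_{0}\K+K,\qquad K_{0}=0.
\end{equation}

We now show by induction on $n$, for all $M$ at once, that $M_{n}$ lies
in the sum of the irreducible submodules of $M$. By (\ref{split}) it is
enough to show this for $K_{n}$. If $n=0$, then $K_{n}=0$. If $n>0$, then
$K_{n}$ is the subspace of degree $n-1$ of the shifted module $K$, and
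the induction hypothesis applies.
\end{proof}

\section{Main Results}\label{S4}
From now on $L=\Z\al$, where $\B\al,\al\K=2k$ and $k$ is prime, and
$V=\V{+}$.

\subsection{The Vertex Operator Algebra $\V{+}$}\label{S4.1}
We refer to \cite{FLM} for the lattice vertex operator algebra
$$\V{}=\bigoplus_{m\in\Z}\C[\al(-1),\al(-2),\ldots]\,e_{m\al}.$$
Here $\1=e_{0}$, the vector $e_{m\al}$ has weight $km^{2}$, and $\al(-n)$
raises weights by $n$. We have
$Y(\al(-1)\1,z)=\sum_{n\in\Z}\al(n)z^{-n-1}$ and
$\al(0)e_{m\al}=2km\,e_{m\al}$. The automorphism $\theta$ changes the sign
of each $\al(-n)$ and sends $e_{m\al}$ to $e_{-m\al}$; its
$(\pm1)$-eigenspaces are $\V{\pm}$. Since $k\geq2$, we have $V_{1}=0$,
and the lowest weight space of $\V{-}$ is $\C\al(-1)\1$.

Put $E=e_{\al}+e_{-\al}\in V$. The skew-symmetry
$e^{zL(-1)}Y(a,-z)b=Y(b,z)a$ of $\V{}$ shows that in the $V$-module
$\V{-}$,
\begin{equation}\label{charge}
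Q_{E}\,\al(-1)\1=\al(0)E=2k\,(e_{\al}-e_{-\al})\neq0.
\end{equation}

\begin{thm}\label{DN}
{\rm (\cite{DN})} The algebra $A(V)$ is semisimple. Up to isomorphism and
shifting, the irreducible admissible $V$-modules and their lowest weights
are as follows, where $1\leq r\leq k-1$ and $i=1,2$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\V{+}$&$\V{-}$&$V_{r\al/2k+L}$&$V_{\al/2+L}^{\pm}$&$\V{T_{i},+}$&
$\V{T_{i},-}$\\ \hline
$0$&$1$&$r^{2}/4k$&$k/4$&$1/16$&$9/16$\\ \hline
\end{tabular}
\end{center}
All of them have finite dimensional homogeneous subspaces.
\end{thm}

We write $\Pw$ for the set of these lowest weights. By Theorem \ref{zhu},
$[\w]$ acts on each irreducible $A(V)$-module as an element of $\Pw$.

\subsection{Proof of the Rationality}\label{S4.2}

\begin{lem}\label{weights}
The only irreducible modules with integral lowest weight are $\V{+}$ and
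$\V{-}$. If $\lm$ and $\lm+n$ lie in $\Pw$ for an integer $n\geq1$, then
$\lm=0$ and $n=1$.
\end{lem}
\begin{proof}
It suffices to see that the numbers $1/16$, $9/16$ and $r^{2}/4k$
$(0\leq r\leq k)$ are pairwise incongruent modulo $\Z$. The first two
differ by $1/2$, and neither is congruent to any $r^{2}/4k$ because
$16\nmid 4k$. Suppose that $4k$ divides $s^{2}-r^{2}$ with
$0\leq r<s\leq k$. Then $r$ and $s$ have the same parity, and the prime
$k$ divides $\frac{s-r}{2}\cdot\frac{s+r}{2}$. This is impossible, since
both factors are integers strictly between $0$ and $k$.
\end{proof}

\begin{pro}\label{irr}
Every lowest weight $V$-module $M$ is irreducible.
\end{pro}
\begin{proof}
A proper submodule of $M$ meets $M_{0}$ trivially. Hence the sum $R$ of
all proper submodules satisfies $R_{0}=0$, and $M/R$ is irreducible. Let
$\lm\in\Pw$ be the lowest weight of $M/R$. Since $M_{0}$ generates $M$,
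(\ref{comm}) shows that $L(0)$ acts on each $M_{n}$ as $\lm+n$.

Suppose that $R\neq0$, and take the least $n$ with $R_{n}\neq0$. By
Theorem \ref{zhu} (1) for the shifted module $R$, the space $R_{n}$ is a
nonzero module for the semisimple algebra $A(V)$, so $\lm+n\in\Pw$. Lemma
\ref{weights} gives $\lm=0$ and $n=1$. This proves the proposition when
$\lm\neq0$. When $\lm=0$, it remains to prove that $M_{1}=0$.

So let $\lm=0$. Then $M/R\cong V$, whence $M_{0}=\C u$ for some $u$, and
$M_{1}=R_{1}$ because $V_{1}=0$. Thus $M_{1}$ is an $A(V)$-module on
which $[\w]$ acts as $1$. By Theorem \ref{DN} and Lemma \ref{weights}, it
is a direct sum of copies of the one dimensional module $\C\al(-1)\1$. In
particular every line in $M_{1}$ is an $A(V)$-submodule.

Assume that $L(-1)u\neq0$. After shifting, $\B L(-1)u\K\subset R$ is a
lowest weight module of lowest weight $1$, so it is irreducible by the
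case already proved. Hence there is an isomorphism
$\B L(-1)u\K\to\V{-}$ which sends $L(-1)u$ to $\al(-1)\1$. But $Q_{E}$
kills the first vector by Lemma \ref{res}, and does not kill the second
by (\ref{charge}). This contradiction shows that $L(-1)u=0$.

Finally, let $a\in V$ be homogeneous. Since $o(a)u\in\C u$, (\ref{comm})
gives
$$(\wt(a)-1)\,a(\wt(a)-2)u=o(a)L(-1)u-L(-1)o(a)u=0.$$
As $V_{1}=0$, all the vectors $a(\wt(a)-2)u$ vanish. So $M_{1}=0$ by
Theorem \ref{zhu} (2).
\end{proof}

Theorem \ref{DN} and Proposition \ref{irr} verify the hypotheses of
Theorem \ref{crit}, and we obtain Abe's theorem.

\begin{thm}
Let $L=\Z\al$ with $\B\al,\al\K=2k$ and $k$ prime. Then every admissible
$\V{+}$-module is completely reducible; that is, $\V{+}$ is rational.
\end{thm}

\end{document}
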